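\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\dist}{dist}

\title[On the BLD condition without a reference measure]{On the bounded-length-distortion condition\\ without a reference measure}
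\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oleinik proved that a metric measure space of Hausdorff dimension at most $d$ admits a possibly discontinuous map into $\R^d$ with bounded length distortion along almost every curve. We remove the measure: if a separable metric space has zero $(d+1)$-dimensional Hausdorff measure, then one piecewise Lipschitz map satisfies the same estimates along every rectifiable curve. We also show that the discontinuity cannot be removed, even for a compact, geodesic, doubling space of dimension $2$. This disproves a conjecture of Le Donne. For compact subsets of a Hilbert space, by contrast, the same assumption yields $1$-Lipschitz maps into $\R^d$, and embeddings into $\R^{2d+1}$, that preserve the lengths of all curves exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background information}
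A continuous map $\varphi$ between metric spaces has \emph{bounded length distortion}, or is BLD, if there are $a,b\in(0,+\infty)$ such that
\begin{equation}\label{eq:BLD}
a\Len(\gamma)\le \Len(\varphi\circ\gamma)\le b\Len(\gamma)
\end{equation}
for every curve $\gamma$ in its domain. If $a=b=1$, it is called a \emph{path-isometry}. A Riemannian manifold of dimension $d$ has a path-isometric embedding into $\R^{2d+1}$ by a theorem of J.~Nash \cite{N54}, and a path-isometry into $\R^d$ by a theorem of M.~Gromov \cite[Section 2.4.11]{G86}. These results were extended to sub-Riemannian manifolds by E.~Le Donne \cite{LD13} and A.~Petrunin \cite{P11}, respectively. A non-Euclidean normed space has no path-isometry into a Euclidean space, so for general metric spaces one has to allow distortion. The following was proposed in \cite[Section 2]{LD13}.

\begin{conj}[Le Donne]\label{conj:LD}
Every compact length space of finite Hausdorff dimension has a BLD embedding into some Euclidean space.
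\end{conj}

The closest result in this generality that we know of is due to R.~D.~Oleinik \cite{O26}, who relaxed the problem in two ways. First, the space $\X$ is given a locally finite Borel measure $\m$, and a family of curves of zero $\infty$-modulus $\Mod^{\m}_\infty$ is discarded. Second, the map may be discontinuous, and the length of $\varphi\circ\gamma$ is understood as the $\Ha^1$-measure of its image counted with multiplicity.

Write $\p_r$ for the $\ell_r$-norm and $\Len_p$ for the length in $\R^d_p=(\R^d,p)$. According to \cite[Theorem 1.5]{O26}, if $\X$ is separable, locally complete and of Hausdorff dimension at most $d$, then for every $\e\in(0,1)$ there is a Borel map $\varphi\colon\X\to\R^d_{\p_\infty}$ such that
\begin{equation}\label{eq:Main}
\Len_{\p_\infty}(\varphi\circ\gamma)\le\Len_{\X}(\gamma)\le(1+\e)\Len_{\p_1}(\varphi\circ\gamma)
\end{equation}
for $\Mod_\infty^{\m}$-a.e.\ curve $\gamma$. The map is $1$-Luzin--Lipschitz, that is, $1$-Lipschitz on each of countably many Borel sets covering $\m$-almost all of $\X$. If $(\X,\m)$ is infinitesimally Euclidean, both norms in \eqref{eq:Main} can be replaced by $\p_2$ \cite[Theorem 1.6]{O26}. The proofs rest on the fragment-wise differentiable structures of D.~Bate, S.~Eriksson-Bique and E.~Soultanis \cite{BEBS24}, which are defined only up to $\m$-null sets.

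\begin{ques}\label{ques}
Which of the two relaxations are necessary?
\end{ques}

\subsection{Framework and results}
We show that the first relaxation is unnecessary for rectifiable curves and that the second one is unavoidable. Call a map on $\X$ \emph{piecewise $1$-Lipschitz} if the whole of $\X$ is a countable union of Borel sets on each of which the map is $1$-Lipschitz. Such a map is Borel, and it is $1$-Luzin--Lipschitz with respect to every measure. Our first main result is the following.

\begin{theo}\label{theo:A}
Let $d\in\Nat_0$, let $\X$ be a separable metric space with $\Ha^{d+1}(\X)=0$, and let $\e\in(0,1)$.
\begin{enumerate}
\item[$\rm I)$] There is a piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d_{\p_\infty}$ such that
\[
\Len_{\p_\infty}(\varphi\circ\gamma)\le\Len_{\X}(\gamma)\le(1+\e)\Len_{\p_1}(\varphi\circ\gamma)\qquad\text{for every rectifiable curve $\gamma$ in $\X$.}
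\]
\item[$\rm II)$] There is a piecewise $1$-Lipschitz map $\varphi\colon\X\to\R^d_{\p_2}$ such that
\[
\Len_{\p_2}(\varphi\circ\gamma)\le\Len_{\X}(\gamma)\le(1+\e)\sqrt d\,\Len_{\p_2}(\varphi\circ\gamma)\qquad\text{for every rectifiable curve $\gamma$ in $\X$.}
\]
\end{enumerate}
\end{theo}

Non-rectifiable curves have zero modulus by the convention of \cite{O26}, so assertion I) contains \cite[Theorem 1.5]{O26}, with one map serving all measures. No rectifiable curve is exceptional, no completeness is assumed, and any Hausdorff dimension below $d+1$ is allowed. In assertion II), the factor $\sqrt d$ is optimal (Remark \ref{rem:sharp}), whereas \eqref{eq:Main} gives only $d$ in its place.

The second result says that the map cannot be made continuous. This remains so if one keeps the exceptional curves and gives up all control of the constants and of the target dimension.

\begin{theo}\label{theo:B}
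There are a compact, geodesic, doubling metric space $\X$ of Hausdorff dimension $2$ and a finite Borel measure $\m$ on $\X$ with the following property. For any $r\in[1,+\infty]$ and $a,b\in(0,+\infty)$, no continuous map from $\X$ to a Hilbert space satisfies \eqref{eq:BLD} for $\Mod_r^{\m}$-a.e.\ curve. In particular, Conjecture \ref{conj:LD} is false.
\end{theo}

For subsets of a Hilbert space, on the other hand, both relaxations and the loss of $\e$ disappear. The theorems of Gromov and Nash then hold with no regularity at all.

\begin{theo}\label{theo:C}
Let $d\in\Nat$, and let $\X$ be a compact subset of a Hilbert space with $\Ha^{d+1}(\X)=0$. For $D\ge d$, let $\mathcal L$ be the complete space of $1$-Lipschitz maps $\X\to\R^D_{\p_2}$ with the uniform metric. Then the maps $\varphi$ such that
\[
\Len_{\p_2}(\varphi\circ\gamma)=\Len_{\X}(\gamma)\qquad\text{for every curve $\gamma$ in $\X$, rectifiable or not,}
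\]
form a residual subset of $\mathcal L$. If $D\ge 2d+1$, so do those among them that are topological embeddings.
\end{theo}

This gives a corrected form of Conjecture \ref{conj:LD}: whenever it fails for a space, it fails already for an infinite-dimensional target.

\begin{cor}\label{cor:D}
Let $d\in\Nat$, and let $\X$ be a compact length space with $\Ha^{d+1}(\X)=0$. If $\X$ has a BLD map into a Hilbert space, then it has one into $\R^d_{\p_2}$. If it has a BLD embedding into a Hilbert space, then it has one into $\R^{2d+1}_{\p_2}$. In both cases the constants in \eqref{eq:BLD} are unchanged.
\end{cor}

Two limitations should be noted. Theorem \ref{theo:A}, like the results of \cite{O26}, says nothing about non-rectifiable curves. Theorem \ref{theo:C} strengthens the conclusion of \cite[Theorem 1.6]{O26} only for compact subsets of Hilbert spaces.

Let us describe the proofs and their relation to earlier work. Both positive results start from Lemma \ref{lem:squeeze}, which squeezes a set of small measure in $\R^n$ to a null set by a $1$-Lipschitz map close to the identity. A statement of this kind answers the question of M.~Laczkovich on Lipschitz maps of sets of positive measure onto cubes. That question was recently settled by A.~G\'asp\'ar \cite{Ga26}, and we claim no priority for the squeezing phenomenon. We prove the precise form that we need, borrowing the main step of the optimal-transport proof of the isoperimetric inequality.

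From this lemma we deduce Theorem \ref{theo:tangent}: at each point of a Lebesgue null set, the velocities of all curves are essentially confined to one hyperplane. In the plane, such weak tangent fields were constructed by G.~Alberti, M.~Cs\"ornyei and D.~Preiss \cite{ACP05}. The higher-dimensional case was announced by M.~Cs\"ornyei and P.~Jones, but we know of no published proof. A version valid almost everywhere with respect to a given singular measure follows from the work of G.~De Philippis and F.~Rindler \cite{DPR16}, and doubling subsets of Hilbert space were treated by G.~C.~David, S.~Eriksson-Bique and R.~Schul \cite{DES25}. To obtain Theorem \ref{theo:A}, we pull these hyperplanes back to $\X$ by Lipschitz maps, in the spirit of \cite{B20}, and choose almost Auerbach coordinates, as is done for modules in \cite{O26}.

The same lemma leads to Theorem \ref{theo:collapse}, which pushes a compact $\Ha^{d+1}$-null set into a $d$-dimensional polyhedron by an almost $1$-Lipschitz map. Related perturbation theorems of D.~Bate \cite{B20} and J.~Tak\'a\v c \cite{T26} reduce the Hausdorff measure of a set, or its dimension up to a null set. Theorem \ref{theo:C} then follows from the polyhedral case, due to S.~Krat and A.~Akopyan, by the chain argument of \cite{P11} and a category argument as in \cite{LD13}.

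The proof of Theorem \ref{theo:B} is independent of the rest. It is an infinitesimal form of the parallelogram argument for Laakso graphs (see \cite[Theorem 2.3]{LP01}), applied to squares glued along segments that are placed much like the slits of S.~Merenkov's carpet \cite{Me10}.

\section{Preliminaries}

This section fixes the notation and lists the main external results that we use.

\subsection{General notation}
Unless another norm is indicated, $\R^n$ carries the Euclidean norm $|\cdot|$. For $A\subseteq\R^n$, we write $|A|$ for the Lebesgue measure and put $r(A)\coloneqq(|A|/\omega_n)^{1/n}$, where $\omega_n$ is the volume of the unit ball. The closed $\rho$-neighborhood of a set $A$ is $N_\rho(A)$, and $\|\cdot\|_\infty$ is the supremum norm.

A curve is a continuous map defined on a compact interval. Following \cite{O26}, the length of an arbitrary map $\beta$ from an interval to a metric space is the lower $\Ha^1$-integral of $y\mapsto\#\beta^{-1}(y)$. For curves this is the usual length \cite[2.10.13]{F69}.

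\begin{prop}\label{prop:length}
Let $(Q_k)$ be a countable Borel partition of a metric space $\X$, let $f_k\colon\X\to\R^d_p$ be Lipschitz, and let $\varphi=f_k$ on $Q_k$. If $\gamma$ is a rectifiable curve with arc-length parametrization $\widehat\gamma$, then
\[
\Len_p(\varphi\circ\gamma)=\sum_k\int_{\widehat\gamma^{-1}(Q_k)}p\big((f_k\circ\widehat\gamma)'(t)\big)\,dt .
\]
\end{prop}

\begin{proof}
We have $\gamma=\widehat\gamma\circ s$ with $s$ monotone and onto, and all but countably many fibers of $s$ are points. So the multiplicity functions of $\varphi\circ\gamma$ and $\varphi\circ\widehat\gamma$ agree outside a countable set. The latter is the sum of the multiplicity functions of the maps $f_k\circ\widehat\gamma$ on $\widehat\gamma^{-1}(Q_k)$. It remains to apply the area formula \cite[Theorem 7]{K94} to each of them.
\end{proof}

\subsection{On some known results}
The first fact is the weak continuity of Jacobians; see \cite[Chapter 8]{D08}.

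\begin{prop}\label{prop:jac}
If $1$-Lipschitz maps $g_j\colon\R^n\to\R^n$ converge locally uniformly to $g$, then $\int_A\det Dg_j\to\int_A\det Dg$ for every bounded measurable set $A$.
\end{prop}

\begin{prop}\label{prop:brenier}
Let $B\subseteq\R^n$ be bounded and measurable, with $|B|>0$. Then there is a convex $r(B)$-Lipschitz function $u\colon\R^n\to\R$ with $\Delta u\ge n\mathbf 1_B$ in the sense of distributions.
\end{prop}

\begin{proof}
By Brenier's theorem \cite{Br91}, the gradient of a convex function $u$ pushes Lebesgue measure on $B$ to Lebesgue measure on the centered ball of radius $r(B)$. Replace $u$ by the supremum of its supporting affine functions at those points of $B$ where $\nabla u$ exists and lies in this ball. Then $u$ is finite and $r(B)$-Lipschitz, and its gradient is unchanged a.e.\ on $B$. By \cite[Theorem 4.4]{Mc97}, the Alexandrov Hessian of $u$ has determinant $1$, and hence trace at least $n$, a.e.\ on $B$. This trace is the density of the absolutely continuous part of the nonnegative measure $\Delta u$.
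\end{proof}

We also need Novikov's separation theorem \cite[Theorem 28.5]{Ke95}.

\begin{theo}\label{theo:novikov}
If countably many analytic subsets $B_k$ of a standard Borel space have empty intersection, then there are Borel sets $B_k'\supseteq B_k$ with empty intersection.
\end{theo}

The last statement is the Krat--Akopyan theorem, as formulated in \cite[Section 2]{Mi15}, applied to each component of the polyhedron with its length metric.

\begin{theo}\label{theo:akopyan}
Let $Y\subseteq\R^n$ be a compact polyhedron of dimension at most $D$. Every $1$-Lipschitz map $Y\to\R^D$ is a uniform limit of maps each of which is affine and isometric on every simplex of some finite triangulation of $Y$.
\end{theo}

\section{On Lebesgue null sets}

The aim of this section is Theorem \ref{theo:tangent}, which takes the place of the differentiable structure used in \cite{O26}. A number $n\in\Nat$ is fixed throughout.

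\subsection{Squeezing sets of small measure}

\begin{lem}\label{lem:squeeze}
For every bounded Borel set $A\subseteq\R^n$ there is a $1$-Lipschitz map $g\colon\R^n\to\R^n$ with
\[
\|g-\id\|_\infty\le 2r(A)\qquad\text{and}\qquad|g(A)|=0 .
\]
If $A$ is compact, then moreover $g(A)\subseteq g(\partial A)$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the closure, under locally uniform convergence, of the set of smooth, orientation-preserving, $1$-Lipschitz diffeomorphisms of $\R^n$. For $g\in\mathcal G$ put
\[
J(g)\coloneqq\int_A\det Dg,\qquad R(g)\coloneqq\big(J(g)/\omega_n\big)^{1/n}.
\]
By Proposition \ref{prop:jac}, we have $\det Dg\ge0$ a.e., and $J$ and $R$ are continuous on $\mathcal G$. The set
\[
\mathcal K\coloneqq\big\{g\in\mathcal G\bigm|\|g-\id\|_\infty+2R(g)\le2r(A)\big\}
\]
contains $\id$ and is compact by the Arzel\`a--Ascoli theorem. Let $g$ minimize $R$ on $\mathcal K$. We claim that $J(g)=0$.

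Suppose not, and put $M(y)\coloneqq\#(A\cap g^{-1}(y))$ and $B\coloneqq g(A)=\{M\ge1\}$. The area formula gives $\int M=J(g)$, so $0<r(B)\le R(g)$. Take $u$ from Proposition \ref{prop:brenier}. Its mollifications $u_\sigma$ are convex and $R(g)$-Lipschitz, and $\liminf_{\sigma\to0}\Delta u_\sigma\ge n$ at the density points of $B$. By Fatou's lemma, we can fix $\sigma$ with
\[
\int M\,\Delta u_\sigma>\frac n2J(g).
\]
The Hessian of $u_\sigma$ is bounded and positive semidefinite. Hence, for small $t>0$, the map $\Phi_t\coloneqq\id-t\nabla u_\sigma$ is an orientation-preserving $1$-Lipschitz diffeomorphism, and $\Phi_t\circ g\in\mathcal G$. By the area formula again, for small $t>0$,
\[
J(\Phi_t\circ g)=\int M\det(I-tD^2u_\sigma)=J(g)-t\int M\,\Delta u_\sigma+O(t^2)<\Big(1-\frac t2\Big)^nJ(g).
\]
Thus $2R(\Phi_t\circ g)<2R(g)-tR(g)$, while $\|\Phi_t\circ g-\id\|_\infty\le\|g-\id\|_\infty+tR(g)$. So $\Phi_t\circ g$ belongs to $\mathcal K$, which contradicts the minimality of $g$. This proves the claim, and $|g(A)|\le J(g)=0$.

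Now let $A$ be compact, and let $g_j\to g$ be diffeomorphisms as in the definition of $\mathcal G$. Since $|g_j(A)|=J(g_j)$, every point of $g_j(A)$ lies within distance $R(g_j)$ of $\partial(g_j(A))=g_j(\partial A)$. As $R(g_j)\to0$, we get $g(A)\subseteq g(\partial A)$.
\end{proof}

\subsection{Tangent directions}
For a subset $S$ of a product space, we write $S_x\coloneqq\{v\mid(x,v)\in S\}$.

\begin{theo}\label{theo:tangent}
Let $E\subseteq\R^n$ be bounded, with $|E|=0$. Then there is a Borel set $S\subseteq\R^n\times\R^n$ with the following properties:
\begin{enumerate}
\item[$\rm I)$] for every Lipschitz curve $c$ in $\R^n$, one has $(c(t),c'(t))\in S$ for a.e.\ $t$;
\item[$\rm II)$] for every $x\in E$, the set $S_x$ does not span $\R^n$.
\end{enumerate}
\end{theo}

For the proof we arrange the squeezing maps in a monotone sequence.

\begin{lem}\label{lem:tower}
For $E$ as above, there are open sets $A_j\supseteq E$ and $1$-Lipschitz maps $G_j\colon\R^n\to\R^n$, $j\in\Nat$, such that $G_j\to\id$ uniformly, $\det DG_j=0$ a.e.\ on $A_j$, and
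\begin{equation}\label{eq:mono}
|G_j(x)-G_j(y)|\le|G_{j+1}(x)-G_{j+1}(y)|\qquad\text{for all $x,y\in\R^n$.}
\end{equation}
\end{lem}

\begin{proof}
Choose bounded open sets $A_j\supseteq E$ with $2r(A_j)\le2^{-j}$. Fix $k\in\Nat$ and put $G^k_{k+1}\coloneqq\id$. For $j=k,\dots,1$ put $G^k_j\coloneqq g^k_j\circ G^k_{j+1}$, where $g^k_j$ is given by Lemma \ref{lem:squeeze} for $G^k_{j+1}(A_j)$. This set is bounded and $\sigma$-compact, and has measure at most $|A_j|$.

The maps $G^k_j$ are $1$-Lipschitz, satisfy \eqref{eq:mono}, and $\|G^k_j-\id\|_\infty\le2^{1-j}$. Since $|G^k_j(A_j)|=0$, the area formula gives $\det DG^k_j=0$ a.e.\ on $A_j$. Let $k\to\infty$ along a subsequence for which $G_j^k$ converges locally uniformly for every $j$. By Proposition \ref{prop:jac}, the limits have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tangent}]
Let $S$ consist of all pairs $(x,v)$ for which the two-sided derivatives
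\[
G_j'(x;v)\coloneqq\lim_{s\to0}\frac{G_j(x+sv)-G_j(x)}s
\]
exist for all $j$ and satisfy $|G_j'(x;v)|\to|v|$ as $j\to\infty$. This set is Borel.

Let $c$ be a Lipschitz curve. For a.e.\ $t$, the curve $c$ and all the curves $G_j\circ c$ are differentiable at $t$. As $G_j$ is Lipschitz, $G_j'(c(t);c'(t))$ then exists and equals $(G_j\circ c)'(t)$. By \eqref{eq:mono}, the numbers $|(G_j\circ c)'(t)|$ increase to a limit not exceeding $|c'(t)|$. The lower semicontinuity of length gives $\int|c'|\le\lim_j\int|(G_j\circ c)'|$, so the limit equals $|c'(t)|$ for a.e.\ $t$. This proves I).

Suppose that $x\in E$ and that $S_x$ contains a basis $v_1,\dots,v_n$. Put
\[
\Psi_j(y)\coloneqq\frac{G_j(x+r_jy)-G_j(x)}{r_j},
\]
where $r_j>0$ is so small that $B(x,jr_j)\subseteq A_j$ and
\[
|\Psi_j(tv_i)-tG_j'(x;v_i)|\le 1/j\qquad\text{for $|t|\le j$ and $i=1,\dots,n$.}
\]
Along a subsequence, $\Psi_j$ converges locally uniformly to a $1$-Lipschitz map $\Psi$, and $G_j'(x;v_i)\to w_i$ for each $i$. Then $|w_i|=|v_i|$ and $\Psi(tv_i)=tw_i$ for all $t\in\R$. By Proposition \ref{prop:jac}, $\det D\Psi=0$ a.e.\ on $\R^n$.

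For $y\in\R^n$ and $t\in\R$ we have $|\Psi(y)-tw_i|^2\le|y-tv_i|^2$. The terms with $t^2$ cancel, and letting $t\to\pm\infty$ gives $\langle\Psi(y),w_i\rangle=\langle y,v_i\rangle$. In other words, $W\Psi(y)=Vy$ for all $y$, where $V$ and $W$ are the matrices with rows $v_i$ and $w_i$. Since $V$ is invertible, $W$ is onto and hence invertible. So $\Psi=W^{-1}V$ is an invertible linear map, which contradicts $\det D\Psi=0$. This proves II).
\end{proof}

\section{On collapsible sets}

Here we show that a compact set of small dimension can be pushed into a polyhedron. This is needed only for Theorem \ref{theo:C}.

\subsection{Definition and auxiliary facts}

\begin{defi}
A map $c\colon\R^n\to\R^n$ is an \emph{$\e$-move} if it is $e^{\e}$-Lipschitz and $\|c-\id\|_\infty\le\e$. A set is \emph{$k$-flat} if it is bounded and lies in a finite union of affine subspaces of dimension at most $k$. A compact set $E\subseteq\R^n$ is \emph{$k$-collapsible} if for every $\e>0$ there is an $\e$-move $c$ such that $c(E)$ is $k$-flat.
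\end{defi}

The composition of an $\e$-move and an $\e'$-move is an $(\e+\e')$-move. We call a map PL if it is affine on the simplices of a locally finite triangulation. Such maps send $k$-flat sets to $k$-flat sets.

\begin{lem}\label{lem:nbhd}
If $E$ is $k$-collapsible, then for every $\e>0$ there are a PL $\e$-move $c$ and $\rho>0$ such that $c(N_\rho(E))$ is $k$-flat.
\end{lem}

\begin{proof}
Take an $(\e/3)$-move $c_0$ with $c_0(E)\subseteq\Pi_1\cup\dots\cup\Pi_L$, where the $\Pi_i$ are affine subspaces of dimension at most $k$. Choose $0<w_1<\dots<w_L$ with
\[
\sqrt n\sum_{j<i}w_j\le\frac{w_i}2\quad\text{for each $i$},\qquad\sqrt n\sum_{j\le L}w_j\le\frac\e3 .
\]
In Cartesian coordinates in which $\Pi_i$ is a coordinate subspace, let $s_i$ apply $t\mapsto\operatorname{sign}(t)\max\{|t|-w_i,0\}$ to every coordinate normal to $\Pi_i$. This map is PL and $1$-Lipschitz, moves points by at most $\sqrt n\,w_i$, and sends $N_{w_i}(\Pi_i)$ into $\Pi_i$.

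Put $s\coloneqq s_L\circ\dots\circ s_1$. A point of $N_{w_1/2}(\Pi_i)$ is still in $N_{w_i}(\Pi_i)$ after $s_1,\dots,s_{i-1}$ have been applied, so $s_i$ sends it into $\Pi_i$. Hence $s$ maps every bounded subset of $N_{w_1/2}(\bigcup_i\Pi_i)$ to a $k$-flat set.

A mollification of $c_0$ has bounded second derivatives. Interpolating it on a sufficiently small dilate of a periodic triangulation, we obtain a PL $(2\e/3)$-move $c_1$ with $\|c_1-c_0\|_\infty\le w_1/4$. Then $c\coloneqq s\circ c_1$ and $\rho\coloneqq e^{-\e}w_1/4$ are as required.
\end{proof}

\begin{lem}\label{lem:sum}
Let $E\subseteq\R^n$ be compact, and let $E_1,E_2,\dots$ be $k$-collapsible. Suppose that $h(K)$ is $k$-collapsible for every compact set $K\subseteq E\setminus\bigcup_iE_i$ and every Lipschitz map $h\colon\R^n\to\R^n$. Then $E$ is $k$-collapsible. In particular, finite unions of $k$-collapsible sets are $k$-collapsible.
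\end{lem}

\begin{proof}
Fix $\e>0$. By Lemma \ref{lem:nbhd}, we can choose successively $\e_i>0$, a PL $\e_i$-move $c_i$ and $\rho_i>0$ such that $c_i(N_{\rho_i}(E_i))$ is $k$-flat and
\[
\sum_i\e_i\le\frac\e2,\qquad\sum_{j>i}\e_j\le\frac{\rho_i}2\quad\text{for each $i$.}
\]
The uniform limit $C_i\coloneqq\lim_{l}c_i\circ\dots\circ c_l$ exists, is a $(\sum_{j\ge i}\e_j)$-move, and satisfies $C_i=c_i\circ C_{i+1}$. Let $U_i$ be the open $(\rho_i/2)$-neighborhood of $E_i$. Then $C_{i+1}(U_i)\subseteq N_{\rho_i}(E_i)$, so $C_i(U_i)$ is $k$-flat. Since $c_1,\dots,c_{i-1}$ are PL, the set $C_1(U_i)$ is $k$-flat too.

The set $K\coloneqq E\setminus\bigcup_iU_i$ is compact, and $C_1(K)$ is $k$-collapsible by assumption. Take a PL $(\e/2)$-move $c_0$ and an open set $W\supseteq C_1(K)$ such that $c_0(W)$ is $k$-flat. The compact set $E\setminus C_1^{-1}(W)$ is covered by finitely many $U_i$. Hence the $\e$-move $c_0\circ C_1$ sends $E$ to a $k$-flat set.
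\end{proof}

\subsection{Collapsing onto polyhedra}

\begin{theo}\label{theo:collapse}
Let $d\in\Nat_0$. Every compact set $E\subseteq\R^n$ with $\Ha^{d+1}(E)=0$ is $d$-collapsible.
\end{theo}

The main work lies in the case of codimension one.

\begin{lem}\label{lem:codim}
Every compact set $E\subseteq\R^n$ with $|E|=0$ is $(n-1)$-collapsible.
\end{lem}

\begin{proof}
We use induction on $n$. Given $\e>0$, cover $E$ by a finite union $A$ of closed cubes with $2r(A)\le\e$. Lemma \ref{lem:squeeze} gives an $\e$-move $g$ with $g(E)\subseteq Y\coloneqq g(\partial A)$. It suffices to show that $Y$ is $(n-1)$-collapsible. For $n=1$ this set is finite, so let $n\ge2$.

The compact set $Y$ is $(n-1)$-rectifiable. By \cite[3.2.29]{F69}, it is covered up to an $\Ha^{n-1}$-null set by countably many compact sets $E_i$, each lying in the graph of a compactly supported $C^1$ function $\psi\colon\R^{n-1}\to\R$ in suitable Cartesian coordinates. For $\delta>0$, choose a PL function $\widetilde\psi$ such that $\widetilde\psi-\psi$ is $\delta$-Lipschitz and bounded by $\delta$. The map $(y,t)\mapsto(y,t+\widetilde\psi(y)-\psi(y))$ is a $\delta$-move sending $E_i$ into the graph of $\widetilde\psi$. So each $E_i$ is $(n-1)$-collapsible.

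Let $K'\subseteq\R^n$ be a Lipschitz image of a compact subset of $Y\setminus\bigcup_iE_i$. Then $\Ha^{n-1}(K')=0$, so the projection of $K'$ to $\R^{n-1}$ is a compact null set. By the induction hypothesis, this projection is $(n-2)$-collapsible. Taking the product of the corresponding moves with $\id_{\R}$ shows that $K'$ is $(n-1)$-collapsible. Lemma \ref{lem:sum} now applies to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:collapse}]
The set $E$ is $n$-flat, and moves preserve compact $\Ha^{d+1}$-null sets. It is therefore enough to show that, for $d<k\le n$, a compact, $k$-flat, $\Ha^{d+1}$-null set is $(k-1)$-collapsible, and then to compose at most $n$ moves.

Such a set is a finite union of compact Lebesgue null subsets of $k$-dimensional affine subspaces. Each of these is $(k-1)$-collapsible within its subspace by Lemma \ref{lem:codim}. It is so in $\R^n$ as well, because a move of the subspace extends by the identity in the normal directions. By Lemma \ref{lem:sum}, the union is $(k-1)$-collapsible.
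\end{proof}

\section{Application to metric spaces}

We now prove the results stated in the introduction. The three subsections are independent of one another.

\subsection{Piecewise Lipschitz maps}
Fix $d\in\Nat_0$ and $\e\in(0,1)$. To treat both parts of Theorem \ref{theo:A} together, let $(p,q,C)$ be either $(\p_\infty,\p_1,1)$ or $(\p_2,\p_2,\sqrt d)$. Let $\mathcal T$ be the countable family of linear maps $T\colon\ell_\infty\to\R^d$ that depend on finitely many coordinates, have rational coefficients, and satisfy $p(Tv)\le\|v\|_\infty$.

\begin{lem}\label{lem:linear}
For every subspace $V\subseteq\ell_\infty$ of dimension at most $d$, there is $T\in\mathcal T$ such that
\begin{equation}\label{eq:good}
\|v\|_\infty\le(1+\e)\,C\,q(Tv)
\end{equation}
for all $v\in V$.
\end{lem}

\begin{proof}
We may assume that $k\coloneqq\dim V\ge1$. The restrictions $\xi_1,\xi_2,\dots$ of the coordinate functionals form a bounded set spanning $V^*$.

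In the first case, fix a determinant on $V^*$. Choose $i_1,\dots,i_k$ so that $(1+\e)|\det(\xi_{i_1},\dots,\xi_{i_k})|$ is at least the supremum of the absolute values of all such determinants. By Cramer's rule, every $\xi_i$ is a combination of $\xi_{i_1},\dots,\xi_{i_k}$ with coefficients of absolute value at most $1+\e$. So $Tv\coloneqq(v_{i_1},\dots,v_{i_k},0,\dots,0)$ works.

In the second case, choose $L$ such that $\|v\|_\infty\le(1+\e/2)\max_{i\le L}|v_i|$ on $V$. Apply John's theorem \cite{J48} to the ellipsoid of least volume containing $\pm\xi_1,\dots,\pm\xi_L$. It gives $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and
\[
\max_{i\le L}v_i^2\le k\sum_{i\le L}\lambda_iv_i^2\qquad\text{for all $v\in V$.}
\]
Compose the map $v\mapsto(\sqrt{\lambda_i}\,v_i)_{i\le L}$ with the orthogonal projection onto the image of $V$, and then with a linear isometry of that image into $\R^d$. The resulting map has norm at most $1$ and satisfies \eqref{eq:good} with $\e/2$ in place of $\e$. Shrinking it slightly and perturbing its coefficients gives an element of $\mathcal T$.
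\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
By the Borel regularity of Hausdorff measure, $\X$ lies in a Borel subset $Z$ of its completion with $\Ha^{d+1}(Z)=0$. Thus $Z$ is a standard Borel space. Take a dense sequence $(x_i)$ in $\X$, put $f_i\coloneqq\min\{\dist(\cdot,x_i),1\}$, and let $F\coloneqq(f_i)_i\colon Z\to\ell_\infty$. Then $\|F(x)-F(y)\|_\infty=\min\{\dist(x,y),1\}$.

If $\gamma$ is parametrized by arc length, then $v_\gamma(t)\coloneqq((f_i\circ\gamma)'(t))_i\in[-1,1]^{\Nat}$ is defined for a.e.\ $t$. We have $\dist(\gamma(s),\gamma(t))\le\int_s^t\|v_\gamma\|_\infty$ whenever $0\le t-s\le1$, and therefore
\begin{equation}\label{eq:speed}
\|v_\gamma(t)\|_\infty=1\qquad\text{for a.e.\ $t$.}
\end{equation}

For $I\subseteq\Nat$ with $d+1$ elements, let the subscript $I$ denote restriction to the coordinates in $I$. The set $F_I(Z)\subseteq\R^{d+1}$ is bounded and Lebesgue null. Let $S^I$ be the set assigned to it by Theorem \ref{theo:tangent}, and define the Borel set
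\[
S\coloneqq\big\{(x,v)\in Z\times[-1,1]^{\Nat}\bigm|(F_I(x),v_I)\in S^I\text{ for all }I\big\}.
\]
There are only countably many sets $I$, so every curve $\gamma$ parametrized by arc length satisfies
\begin{equation}\label{eq:inS}
(\gamma(t),v_\gamma(t))\in S\qquad\text{for a.e.\ $t$.}
\end{equation}
For every $x\in Z$, the span of $S_x$ has dimension at most $d$. Indeed, $d+1$ linearly independent sequences remain independent after restriction to a suitable $I$, and the section of $S^I$ at $F_I(x)$ does not span $\R^{d+1}$.

For $T\in\mathcal T$, let $B_T$ be the set of $x\in Z$ such that \eqref{eq:good} fails for some $v\in S_x$. It is analytic, being a projection of a Borel set. By Lemma \ref{lem:linear}, $\bigcap_TB_T=\varnothing$. Theorem \ref{theo:novikov} therefore yields a Borel partition $(Q_T)_{T\in\mathcal T}$ of $Z$ with $Q_T\cap B_T=\varnothing$.

Put $\varphi\coloneqq T\circ F$ on $Q_T\cap\X$. This is a piecewise $1$-Lipschitz map into $\R^d_p$. If $\gamma$ is parametrized by arc length, then $(T\circ F\circ\gamma)'=Tv_\gamma$ a.e., and \eqref{eq:speed} and \eqref{eq:inS} give
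\[
p\big(Tv_\gamma(t)\big)\le1\le(1+\e)\,C\,q\big(Tv_\gamma(t)\big)\qquad\text{for a.e.\ $t\in\gamma^{-1}(Q_T)$.}
\]
Integrating, summing over $T$, and using Proposition \ref{prop:length}, we obtain both assertions.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $\X=[0,1]^d$ with the norm $\p_\infty$, and suppose that assertion II) holds with a constant $C'$ in place of $(1+\e)\sqrt d$. Extend a piece of $\varphi$ of positive measure to a Lipschitz map, and apply Proposition \ref{prop:length} to segments with rational directions. At almost every point of the piece, the differential $\Lambda$ of the extension satisfies $|\Lambda v|\le\p_\infty(v)\le C'|\Lambda v|$ for all $v$. Averaging $|\Lambda v|^2$ over $v\in\{-1,1\}^d$ gives $\sum_i|\Lambda e_i|^2\le1$, whence $C'\ge\sqrt d$.
\end{rem}

\subsection{A space without continuous BLD maps}
By a \emph{sheet} we mean a copy $\Sigma$ of a square $[0,\ell]^2$ with the metric of $\p_\infty$. Its \emph{side} is $\ell(\Sigma)\coloneqq\ell$, and its \emph{base} is $[0,\ell]\times\{0\}$. Each sheet will have a generation $n\in\Nat_0$.

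In a sheet of generation $n$ we draw segments, called \emph{seams}, at the levels $j=n,n+1,\dots$ in turn. At level $j$, \emph{select} every closed dyadic subsquare of side $s=2^{-j}\ell$ that meets no seam of an earlier level. Identify it with $[0,s]^2$ by a translation, and draw in it the two seams
\[
\big[\tfrac s8(2,3),\tfrac s8(3,4)\big]\qquad\text{and}\qquad\big[\tfrac s8(5,4),\tfrac s8(6,3)\big].
\]
They have directions $(1,1)$ and $(1,-1)$, and each is isometric to $[0,s/8]$.

\begin{lem}\label{lem:seams}
In every sheet the following hold.
\begin{enumerate}
\item[$\rm I)$] A seam of length $\lambda$ is at distance at least $2\lambda$ from the boundary of the sheet and from every other seam of length at least $\lambda$.
\item[$\rm II)$] A point lying on no seam belongs to arbitrarily small selected squares.
\end{enumerate}
\end{lem}

\begin{proof}
The two seams of a selected square are at distance at least $s/4$ from each other and from its boundary. No other seam of the same or an earlier level enters this square. This gives I).

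For II), take nested dyadic squares $D_j$ of level $j\ge n$ containing the point. A seam of level $i<j$ that meets $D_j$ must have been drawn in $D_i$. If only finitely many $D_i$ were selected, then for large $j$ the square $D_j$ would miss their finitely many seams. It would then be selected, a contradiction.
\end{proof}

Start with one sheet of side $1$ and generation $0$. To every seam of a sheet of generation $n$, glue a new sheet of generation $n+1$, whose side is the length of the seam, isometrically along its base. We call the new sheet a \emph{child} of the old one.

Perform these gluings one at a time, with parents preceding children. Each finite stage is a compact geodesic space that contains the previous stage and the new sheet isometrically \cite[Lemma I.5.24]{BH99}. Let $\X_0$ be the union of the stages, and let $\X$ be its completion.

For a sheet $\Sigma$, let $\widehat\Sigma$ be the union of $\Sigma$ and all its descendants. Sides decrease by a factor of at least $8$ in each generation, so
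\begin{equation}\label{eq:near}
\text{every point of $\widehat\Sigma$ is within distance $2\ell(\Sigma)$ of the base of $\Sigma$.}
\end{equation}
Also, $\widehat\Sigma$ meets the remaining sheets only along the base of $\Sigma$. So any path in a finite stage from $\widehat\Sigma$ to one of the remaining sheets meets this base.

\begin{lem}\label{lem:space}
The space $\X$ is compact, geodesic and doubling, and its Hausdorff dimension is $2$.
\end{lem}

\begin{proof}
By \eqref{eq:near}, the diameter of $\X$ is less than $2$. Fix $x\in\X_0$ and $r\in(0,2]$. Let $B$ be the closed ball in $\X_0$ of radius $2r$ about $x$, and let $\mathcal S$ be the family of sheets meeting $B$. Every point of $B$ is joined to $x$ by a geodesic lying in $B$ and in a finite stage. Hence $\mathcal S$ consists of a sheet $\Sigma_0$ and some of its descendants, and the base of each of these descendants meets $B$.

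Call a sheet \emph{large} if its side is at least $r/8$. By Lemma \ref{lem:seams}, the bases of the large children of a sheet are at mutual distance at least $r/4$. So each sheet has at most $17^2$ large children in $\mathcal S$. If $\Sigma\in\mathcal S$ is a grandchild of $\Sigma_0$, then $B$ meets both its base and the base of its parent, and the same lemma gives $2\ell(\Sigma)\le4r$. Thus the large members of $\mathcal S$ are at most three generations below $\Sigma_0$, and their number is bounded by an absolute constant.

Every point of $B(x,r)\cap\X_0$ is within $r/4$ of a point of $B$ on a large sheet. Indeed, if its own sheet is not large, apply \eqref{eq:near} to the oldest sheet in its line of ancestry that is not large. The intersection of $B$ with one sheet is covered by $16^2$ sets of diameter at most $r/4$. So $B(x,r)\cap\X_0$ is covered by a bounded number of closed balls of radius $r/2$. It follows that $\X$ is doubling. Being bounded and complete, it is compact, and being a compact length space, it is geodesic.

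We turn to the dimension. Suppose $z\in\X\setminus\X_0$ lies in the closure of $\widehat\Sigma$. Since $\dist(z,\Sigma)>0$ and only finitely many children of $\Sigma$ have side above a given positive number, \eqref{eq:near} shows that $z$ lies in the closure of $\widehat{\Sigma'}$ for some child $\Sigma'$. Hence, for each $n$, the closures of the sets $\widehat\Sigma$ with $\Sigma$ of generation $n$ cover $\X\setminus\X_0$. Their diameters are at most $5\ell(\Sigma)$. For $\alpha>2$ we have
\[
\sum_{\Sigma\text{ of generation }n}\ell(\Sigma)^\alpha\le\prod_{i=0}^{n-1}\kappa_i,\qquad\text{where }\ \kappa_i\coloneqq\sum_{j\ge i}2\cdot4^j\,2^{-(j+3)\alpha}.
\]
The numbers $\kappa_i$ are finite and tend to $0$, so $\Ha^\alpha(\X\setminus\X_0)=0$. As $\X_0$ is a countable union of squares, the dimension of $\X$ is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
Enumerate the sheets, and let $\m$ be the sum over $k$ of $2^{-k}$ times the normalized area measure of the $k$-th sheet. Suppose that a continuous map $\varphi$ from $\X$ to a Hilbert space satisfies \eqref{eq:BLD} outside a family $\Gamma$ with $\Mod^{\m}_r(\Gamma)=0$.

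Summing admissible functions with summable norms, we get a Borel function $\rho\ge0$ in $L^r(\m)\subseteq L^1(\m)$ with $\int_\gamma\rho=+\infty$ for all $\gamma\in\Gamma$. Fix a sheet and a direction. By Fubini's theorem, $\rho$ has finite integral over almost every line of the sheet in that direction, so \eqref{eq:BLD} holds for all segments of almost every such line.

By continuity, $\varphi$ is $b$-Lipschitz on every sheet. It is therefore differentiable a.e.\ on every sheet, by Rademacher's theorem for Hilbert-valued maps. The lower bound in \eqref{eq:BLD} on vertical segments gives $|\partial_2\varphi|\ge a$ a.e.

Let $\beta\le b$ be the supremum, over all sheets, of the Lipschitz constant of $\varphi$ on the base. Fix a sheet and an interior point $z$ of it that lies on no seam, at which $\varphi$ is differentiable and $|\partial_2\varphi(z)|\ge a$. By Lemma \ref{lem:seams}, $z$ lies in selected squares of arbitrarily small side $s$. The increments of $\varphi$ along the two seams of such a square are
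\[
\tfrac s8\big(\partial_1\varphi(z)\pm\partial_2\varphi(z)\big)+o(s).
\]
Both seams are bases of length $s/8$, so $|\partial_1\varphi(z)\pm\partial_2\varphi(z)|\le\beta$. The parallelogram law yields
\[
|\partial_1\varphi(z)|^2\le\beta^2-|\partial_2\varphi(z)|^2\le\beta^2-a^2 .
\]
This holds for almost every $z$ in the sheet. By Fubini's theorem and continuity, $\varphi$ is $\sqrt{\beta^2-a^2}$-Lipschitz on every horizontal segment of the sheet, including its base. The sheet was arbitrary, so $\beta^2\le\beta^2-a^2$, which is impossible. Together with Lemma \ref{lem:space}, this proves the theorem.
\end{proof}

\subsection{Path-isometries on subsets of Hilbert spaces}
Let $\X$, $d$, $D$ and $\mathcal L$ be as in Theorem \ref{theo:C}, and let $\Hil$ be the ambient Hilbert space. An \emph{$\eta$-chain} is a sequence $x_0,\dots,x_k$ in $\X$ with $|x_i-x_{i-1}|\le\eta$ for all $i$. For $\delta>0$, let $\mathcal V_\delta$ be the set of $\varphi\in\mathcal L$ for which there is $\eta>0$ such that
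\begin{equation}\label{eq:chain}
\sum_{i=1}^k|\varphi(x_i)-\varphi(x_{i-1})|\ge|x_k-x_0|-\delta\qquad\text{for every $\eta$-chain.}
\end{equation}
Let $\mathcal W_\delta$ be the set of $\varphi\in\mathcal L$ such that $\varphi(x)\ne\varphi(y)$ whenever $|x-y|\ge\delta$.

\begin{lem}\label{lem:dense}
Each $\mathcal V_\delta$ is dense in $\mathcal L$. If $D\ge2d+1$, so is each $\mathcal W_\delta$.
\end{lem}

\begin{proof}
Both families increase with $\delta$, and maps with Lipschitz constant less than $1$ are dense in $\mathcal L$. So it suffices to find elements of $\mathcal V_\delta$ and $\mathcal W_\delta$ within distance $\delta$ of a given $\theta$-Lipschitz map $\varphi_0$, where $\theta<1$. By Kirszbraun's theorem, we may assume that $\varphi_0$ is defined on $\Hil$.

Let $P$ be an orthogonal projection of finite rank that moves the points of $\X$ by at most $\delta/8$. Apply Theorem \ref{theo:collapse} and Lemma \ref{lem:nbhd} to $P(\X)$, obtaining an $\e$-move $c$ and $\rho>0$. If $\e$ is small, the map $\pi\coloneqq e^{-\e}c\circ P$ is $1$-Lipschitz, moves the points of $\X$ by at most $\delta/4$, and sends $N_\rho(\X)$ into a compact polyhedron $Y$ of dimension at most $d$.

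Put $\sigma\coloneqq\frac12\min\{\delta,(1-\theta)\rho\}$. Suppose that $h\colon Y\to\R^D$ is affine and $1$-Lipschitz on each simplex of a triangulation, and that $|h-\varphi_0|<\sigma$ on $Y$. Then $h\circ\pi$ is within $\delta$ of $\varphi_0$ on $\X$, and we claim that it belongs to $\mathcal L$. Let $x,y\in\X$. If $|x-y|\le\rho$, then $\pi$ maps the segment $[x,y]$ to a curve in $Y$ of length at most $|x-y|$, and $h$ does not increase its length. If $|x-y|>\rho$, then
\[
|h(\pi(x))-h(\pi(y))|\le\theta|x-y|+2\sigma\le|x-y| .
\]
This proves the claim.

By Theorem \ref{theo:akopyan}, we can choose such an $h$ that is isometric on each simplex. Let $L$ be the number of simplices and $\eta\coloneqq\delta/(2L)$. Given an $\eta$-chain $x_0,\dots,x_k$, put $y_i\coloneqq\pi(x_i)$ and $a_1\coloneqq0$. Once $a_l$ is defined, choose a closed simplex containing $y_{a_l}$, and let $b_l$ be the last index for which $y_{b_l}$ lies in it. Stop if $b_l=k$, and otherwise put $a_{l+1}\coloneqq b_l+1$. No simplex is chosen twice, so
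\[
\sum_i|h(y_i)-h(y_{i-1})|\ge\sum_l|y_{b_l}-y_{a_l}|\ge|y_k-y_0|-L\eta\ge|x_k-x_0|-\delta .
\]
Thus $h\circ\pi\in\mathcal V_\delta$.

If $D\ge2d+1$, multiply $h$ by a factor slightly less than $1$, and then move the images of the vertices into general position by a much smaller amount. The resulting map $\widetilde h$ is injective on $Y$ and still satisfies the assumptions of the claim. Points of $\X$ with the same image under $\pi$ are within $\delta/2$ of each other, so $\widetilde h\circ\pi\in\mathcal W_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:C}]
We first check that $\mathcal V_\delta$ lies in the interior of $\mathcal V_{2\delta}$. Let $\varphi$ and $\eta$ satisfy \eqref{eq:chain}. If two nonconsecutive points of an $\eta$-chain are within $\eta$ of each other, delete the points between them. For any map, this does not increase the sum in \eqref{eq:chain}. When no deletion is possible, the points with even indices are $\eta$-separated, so $k\le k_0$ for some $k_0\in\Nat$ depending only on $\X$ and $\eta$. Hence every element of $\mathcal L$ within $\delta/(2k_0)$ of $\varphi$ belongs to $\mathcal V_{2\delta}$.

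By Lemma \ref{lem:dense}, the set $\bigcap_j\mathcal V_{1/j}$ is therefore residual. Let $\varphi$ belong to it. Every curve $\gamma$ from $x$ to $y$ can be subdivided into an $\eta$-chain for any $\eta>0$, so $\Len_{\p_2}(\varphi\circ\gamma)\ge|x-y|$. Applying this to the arcs of an arbitrary subdivision of $\gamma$ gives $\Len_{\p_2}(\varphi\circ\gamma)\ge\Len_{\X}(\gamma)$. The opposite inequality holds because $\varphi$ is $1$-Lipschitz.

Finally, the sets $\mathcal W_\delta$ are open, since $\X$ is compact. If $D\ge2d+1$, then $\bigcap_j\mathcal W_{1/j}$ is residual by Lemma \ref{lem:dense}. Its elements are continuous injections of a compact space, hence embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $F$ be the given BLD map. Since $\X$ is a length space, $F$ is Lipschitz. So $F(\X)$ is compact and $\Ha^{d+1}(F(\X))=0$. Compose $F$ with a path-isometry $F(\X)\to\R^d$, or with a path-isometric embedding $F(\X)\to\R^{2d+1}$, provided by Theorem \ref{theo:C}.
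\end{proof}

\end{document}
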